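\documentclass[notitlepage,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\cal X}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\calS}{{\cal S}}
\newcommand{\calF}{{\cal F}}
\newcommand{\calW}{{\cal W}}
\newcommand{\calP}{{\cal P}}
\newcommand{\calD}{{\cal D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\del}{\delta}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oo}{\overline}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{The moderate-deviation workload game\\ in arbitrary dimension}
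\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atar and Cohen solved a one-dimensional differential game that describes risk-sensitive control of a queue with finite buffers at the moderate-deviation scale. We extend their solution to any workload dimension and any superlinear action. For every continuous holding cost that is positive away from the origin, we determine when the value is finite, identify it as the least solution of the Bellman equation, and construct an optimal strategy of barrier type. The solution is unique if the holding cost increases strictly along rays. If the holding cost is quasiconvex, the value is given by a Legendre transform and the barrier strategy solves a Skorohod problem. We obtain closed forms for one station with a holding cost that need not be monotone, and for a class of systems with any number of correlated stations and linear cost.

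\medskip
\noindent{\bf AMS subject classifications:} 49N70, 49L25, 60K25, 93E20

\medskip
\noindent{\bf Keywords:} differential games, moderate deviations, heavy traffic, singular control, free boundary, Skorohod problem
\end{abstract}

\section{Introduction}

We study a zero-sum differential game (DG) that arises in risk-sensitive control of heavily loaded queues at the moderate-deviation (MD) scale. Its state is the workload held in a system with finite buffers. The minimizer displaces the workload by idling servers and rejecting jobs, and pays for holding and for rejection. The maximizer perturbs the arrival and service rates, is charged the corresponding action, and decides when the game ends. There is no discounting.

Atar and Cohen \cite{AC} introduced this game for a multiclass queue with one server, where the workload is a scalar. For a strictly increasing holding cost they found when the value is finite, characterized it as the unique viscosity solution of a Bellman equation, computed it, and proved that the Skorohod map on an interval $[0,\beta_0]$ is an optimal strategy. In \cite{AC2} they related the game rigorously to the queueing control problem. The MD control problems solved in \cite{AB,AS} also have a scalar workload. With several bottlenecks the workload is a vector, and we know of no published solution of the game in that case. Multidimensional games for queueing networks have been solved in other settings: see \cite{ADS} for an escape criterion at the large deviation scale, and \cite{Day,Dup} for robust control of fluid models. Those games do not involve singular controls.

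At the diffusion scale, the counterpart of \cite{AC} is the problem of Harrison and Taksar \cite{HT}. Its extension to higher dimension is delicate, because reflection has to be constructed at a free boundary of unknown regularity. Soner and Shreve \cite{SS}, Kruk \cite{Kruk}, and Dianetti and Ferrari \cite{DF} do this for convex costs, where the value function is continuously differentiable. In the DG, smooth fit can fail even in one dimension \cite{AC}. Moreover, the absence of a discount rules out the usual comparison argument. The substitute used in \cite{AC} relies on the order of the real line.

Our approach is based on the following rule. Call a jump of the state \emph{neutral} if its cost equals the decrease in value that it produces. Among the states that can be reached by a neutral jump, the minimizer should choose one with the smallest holding cost. If such jumps are made only when they lower the holding cost by a fixed amount, or when the state has moved a fixed distance, then they cannot accumulate. This gives a stationary feedback that requires no regularity of the free boundary, and letting the tolerance vanish gives an optimal strategy. Uniqueness for the Bellman equation comes from a dilation of the state space, which leaves gradients unchanged and makes subsolutions strict.

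Several tools are borrowed. Passing to the limit from approximate reflection is the method of \cite{Kruk,DF}, and sampled feedback goes back to \cite{KS}. The description of an undiscounted value as a least supersolution is familiar from nonlinear $H_\infty$ control \cite{Sor}. We also use Perron's method \cite{Ish}, the treatment of state constraints in \cite{Son}, and a dual form of the convex envelope argument of \cite{ALL}.

In summary, in every dimension we
\begin{itemize}\itemsep0em
\item give the exact condition for finiteness, and show that the maximizer can nearly attain the value with finitely many observations (Lemma \ref{lem:fin}, Proposition \ref{prop:UV});
\item identify the least and the greatest solution of the Bellman equation, and prove uniqueness when the holding cost increases along rays (Theorem \ref{thm:visc});
\item construct an optimal barrier strategy, with no convexity or monotonicity assumption (Theorem \ref{thm:opt});
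\item obtain a formula for the value and a Skorohod problem for the strategy when the holding cost is quasiconvex (Theorems \ref{thm:dual} and \ref{thm:SP});
\item find the free boundary and a saddle point explicitly for a class of systems with linear cost (Theorem \ref{thm:lin}).
\end{itemize}
We also remove monotonicity of the holding cost from the explicit solution of \cite{AC} (Theorem \ref{thm:1d}).

Our results concern the game, and we prove no limit theorem for queueing networks. In full generality the optimal strategy is obtained by compactness. It may jump after time zero, and we do not claim that it is unique or measurable. The barrier strategy is unique and measurable in the setting of \cite{AC} and in that of Theorem \ref{thm:lin}, and measurable strategies always give the same value.

Section \ref{sec:model} presents the model and the game. Section \ref{sec:sol} contains the results and their proofs. Measurable strategies are treated in the appendix.

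We use the following notation. The interior and closure of $B\subset\R^d$ are $B^o$ and $\oo B$. The set $D^-_Bf(x)$ consists of all $p$ such that $f(z)\ge f(x)+p\cdot(z-x)-o(|z-x|)$ as $z\to x$ in $B$, and $D^+_Bf=-D^-_B(-f)$. The subscript is dropped when $z$ is unrestricted. For a Lipschitz function $f$, Clarke's gradient $\partial f(x)$ is the convex hull of the limits of $\nabla f(x_n)$, $x_n\to x$. Finally, $\one=(1,\dots,1)$, positive parts of vectors are taken componentwise, and $C$ denotes constants that may change from line to line.

\section{Model and game}\label{sec:model}

\subsection{The workload model}

We start from the workload form of a network, as in \cite{HV} and the appendix of \cite{AC}. The workload lies in a set $\X\subset\R^d$ determined by the buffer sizes, and holding it at $x$ costs $h(x)$ per unit time. The controller has a number of actions, such as idling a station or rejecting a class of jobs. One unit of action $j$ displaces the workload by $-\xi_j\ne0$ and costs $r_j\ge0$. By linear programming duality, the cheapest displacement by $-z$ costs
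\begin{equation}\label{k}
k(z)=\max_{p\in K}p\cdot z,
\end{equation}
where $K=\{p:p\cdot\xi_j\le r_j\text{ for all }j\}$. The set $K$ is bounded if every displacement is possible. It has nonempty interior if no nontrivial combination of free actions has zero net effect. Nature pays $\ell(w)$ per unit time for making the net input rate equal to $w$. At the MD scale,
\begin{equation}\label{quad}
\ell(w)=\tfrac12(w-y)\cdot\Sigma^{-1}(w-y),
\end{equation}
where $y$ is the drift and $\Sigma$ is the positive definite covariance matrix. We need only the following, which is in force throughout.

\begin{assumption}
The sets $\X,K\subset\R^d$ are compact and convex, contain $0$, and have nonempty interior. The function $k$ is given by \eqref{k}. The function $h$ is continuous on $\X$, with $h(0)=0$ and $h>0$ elsewhere. The function $\ell:\R^d\to[0,\infty)$ is continuous, and $\ell(w)/|w|\to\infty$ as $|w|\to\infty$.
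\end{assumption}

We say that $h$ \emph{increases along rays} if $h(\theta x)<h(x)$ for all $x\in\X\setminus\{0\}$ and $\theta\in(0,1)$. It is \emph{quasiconvex} if its sublevel sets are convex. A convex $h$ has both properties, and so does a strictly increasing $h$ on an interval $[0,D]$. Set
\[
L(p)=\min_{w\in\R^d}\{\ell(w)-p\cdot w\},\qquad N_K(p)=\{z:p\cdot z=k(z)\}.
\]
The function $L$ is finite and concave on $\R^d$, and $N_K(p)$ is the normal cone of $K$ at $p\in K$. Under \eqref{quad}, $L(p)=-y\cdot p-\frac12p\cdot\Sigma p$.

\subsection{The differential game}

The maximizer chooses a time $T\ge0$ and a path $\om\in\calP$, where $\calP$ is the set of locally absolutely continuous paths in $\R^d$ that start at $0$. Other paths have infinite action and are left out. The minimizer chooses $\eta:[0,\infty)\to\R^d$ of locally bounded variation. No one-sided continuity is imposed; by Proposition \ref{prop:borel} this does not affect the value. For $x\in\R^d$ the dynamics are
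\[
\ph(t)=x+\om(t)-\eta(t),
\]
and $\eta$ is \emph{admissible} if $\ph(t)\in\X$ for all $t\ge0$. To account for an initial jump we add an instant $0-$ before time $0$, with $\om(0-)=\eta(0-)=0$ and $\ph(0-)=x$. The cost of control between times $s$ and $t$ is
\[
\kappa_\eta(s,t)=\sup\sum_ik\big(\eta(t_{i+1})-\eta(t_i)\big),
\]
where the supremum is over partitions $s=t_0<\dots<t_m=t$. It is additive over adjacent intervals, since $k$ is subadditive. The payoff is
\[
J(x,T,\om,\eta)=\int_0^T[h(\ph(t))-\ell(\om'(t))]\,dt+\kappa_\eta(0-,T).
\]
A \emph{strategy} $\alpha$ assigns an admissible $\eta=\alpha[\om]$ to each $\om\in\calP$ in a causal way: if $\om=\tilde\om$ on $[0,t]$, then $\alpha[\om]=\alpha[\tilde\om]$ on $[0,t]$. The value is
\[
V(x)=\inf_\alpha\ \sup_{\om\in\calP,\,T\ge0}J(x,T,\om,\alpha[\om]).
\]
We write $V_T$ for the value when the termination time may not exceed $T$.

The game of \cite{AC} is the case
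\begin{equation}\label{1d}
d=1,\quad\X=[0,D],\quad K=[0,r],\quad\ell(w)=c(w-y)^2,\quad L(p)=-yp-\frac{p^2}{4c},
\end{equation}
with $h$ strictly increasing. In the notation of that paper, $\om(t)=yt+\psi^1(t)-\psi^2(t)$ and $\eta=\varrho-\zeta$, each player using the cheapest such decomposition.

\section{Solution of the game}\label{sec:sol}

Section \ref{s:basic} settles finiteness. Section \ref{s:samp} introduces a sampled game with the same value. The Bellman equation is formulated in Section \ref{s:bell} and solved in Section \ref{s:visc}. The optimal strategy is constructed in Section \ref{s:opt}, and the closed forms are derived in Section \ref{s:expl}.

Fix $x_0$, $p_0$ and $\rho>0$ such that the closed balls of radius $\rho$ about $x_0$ and $p_0$ lie in $\X$ and $K$, respectively. We use two standard facts; see \cite[Chapter II]{BC} and \cite[Chapter 2]{Cl}.
\begin{itemize}
\item[(F1)] Suppose that continuous functions $f_n$ converge to $f$ locally uniformly on a closed set $B$, and that $p\in D_B^\pm f(x)$. Then there are $x_n\to x$ and $p_n\to p$ with $p_n\in D_B^\pm f_n(x_n)$.
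\item[(F2)] For Lipschitz $f$, the map $\partial f$ has nonempty compact values and a closed graph. It is unchanged if a null set of points $x_n$ is excluded from its definition, and it is the usual subdifferential if $f$ is convex. For absolutely continuous $\gamma$, one has $(f\circ\gamma)'\le\max_{p\in\partial f(\gamma)}p\cdot\gamma'$ a.e.
\end{itemize}

\subsection{Basic properties}\label{s:basic}

\begin{lemma}\label{lem:fin}
Let $\Lambda=-\min_KL$.\\
i. If $\Lambda>0$, then $V_T(x)-\Lambda T$ is bounded in $T$ for each $x$, and $V\equiv\infty$.\\
ii. If $\Lambda\le0$, then $0\le V\le k$. In particular, $V(0)=0$.
\end{lemma}

\pf Choose $p\in K$ and $w$ with $p\cdot w-\ell(w)=\Lambda$, and let $\om(t)=wt$. Since $\kappa_\eta(0-,T)\ge p\cdot\eta(T)$, every admissible $\eta$ gives $J\ge\Lambda T+p\cdot(x-\ph(T))$. Conversely, $k-\ell\le\Lambda$, so the strategy $\eta=x+\om$ gives $J\le k(x)+\Lambda T$. The choice $T=0$ shows that $V\ge0$.\qed

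From now on we assume that $L\ge0$ on $K$. In the case \eqref{1d} this is the condition $-y\ge r/(4c)$ of \cite{AC}. We have not required $\min\ell=0$. Hence, when $\Lambda>0$, the general results below apply with $\ell+\Lambda$ in place of $\ell$, that is, to the payoff $J-\Lambda T$.

\subsection{The sampled game}\label{s:samp}

Call $f:\R^d\to\R$ \emph{$k$-Lipschitz} if $f(x)\le f(z)+k(x-z)$ for all $x,z$. Such a function is Lipschitz, and $D^\pm f(x)$ and $\partial f(x)$ are subsets of $K$. Let
\[
F_f(x)=\{z\in\X:f(x)=f(z)+k(x-z)\}.
\]
A jump from $x$ to a point of $F_f(x)$ is called \emph{neutral}.

\begin{definition}
The class $\calS$ consists of the nonnegative $k$-Lipschitz functions $f$ with the following property: for every $x\in\R^d$ and $p\in D^-f(x)$ there is $z\in F_f(x)$ such that $h(z)\le L(p)$.
\end{definition}

The map $F_f$ has a closed graph. For $f\in\calS$ it is nonempty at the points of differentiability of $f$, and hence everywhere. Thus
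\begin{equation}\label{ext}
f(x)=\min_{z\in\X}\{f(z)+k(x-z)\},\qquad f\in\calS,\ x\in\R^d.
\end{equation}

We now restrict the maximizer to finitely many observations. For $\del>0$ and $w\in\R^d$, write $\om_w(t)=wt$ and set
\[
R_{\del,w}f(x)=\inf_{\eta\ \rm admissible}\{J(x,\del,\om_w,\eta)+f(\ph(\del))\}.
\]
Let $\calF$ be the smallest family of functions that contains $0$ and is closed under the operators $R_{\del,w}$ and under pairwise maxima. Each $f\in\calF$ is built by a finite expression, which we read as a \emph{plan} for the maximizer. The plan $0$ is to stop. The plan $f_1\vee f_2$ is to observe the state and follow the plan whose function is larger there. The plan $R_{\del,w}f$ is to use $\om'=w$ for $\del$ units of time and then follow the plan $f$. Define $U=\sup_{f\in\calF}f$.

\begin{proposition}\label{prop:UV}
One has $V=U=\lim_{T\to\infty}V_T$, and $V$ is the least element of $\calS$. For every $\eps>0$ there is a plan that earns at least $V(x)-\eps$ for all $x\in\X$, whatever the minimizer does.
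\end{proposition}

The upper bound on $V$ comes from the next lemma. Its proof, given in Section \ref{s:opt}, uses only the definition of $\calS$ and \eqref{ext}.

\begin{lemma}\label{lem:ver}
If $f\in\calS$, then $V\le f$.
\end{lemma}

\noindent{\bf Proof of Proposition \ref{prop:UV}:} We show that $U\le\lim_TV_T$, and then that $U\in\calS$.

\step{Step 1.} Play the plan of $f\in\calF$ against a strategy. By causality, each observed state is determined by the part of $\om$ already chosen. Induction on the expression for $f$ shows that the plan, started from a state $z$, stops within a time $T_f<\infty$ and earns at least $f(z)$. Hence $f\le V_{T_f}$, and
\[
0\le U\le\lim_TV_T\le V\le k.
\]
Changing the initial jump of $\eta$ shows that $R_{\del,w}f$ is $k$-Lipschitz. So are all members of $\calF$, and so is $U$. The family $\calF$ is equicontinuous and closed under maxima, and therefore contains a sequence $f_n$ that converges to $U$ uniformly on $\X$. Passing to the limit in $U\ge R_{\del,w}f_n$ gives $U\ge R_{\del,w}U$.

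\step{Step 2.} Let $p\in D^-U(x)$, and choose $w$ with $\ell(w)-p\cdot w=L(p)$. By Step 1, for each $\del>0$ there is an admissible response $\eta$ to $\om_w$ such that
\begin{equation}\label{dpp}
\int_0^\del h(\ph)\,dt+\kappa_\eta(0-,\del)+U(\ph(\del))\le U(x)+\del\ell(w)+\del^2.
\end{equation}
Since $x+\del w-\ph(\del)=\eta(\del)$, we have $U(x+\del w)\le\kappa_\eta(0-,\del)+U(\ph(\del))$. Therefore
\[
\int_0^\del h(\ph)\,dt\le\del\ell(w)+U(x)-U(x+\del w)+\del^2\le\del L(p)+o(\del).
\]
Choose $t\in[0,\del]$ so that $z_\del=\ph(t)$ satisfies $h(z_\del)\le L(p)+o(1)$. Now $x-z_\del=\eta(t)+O(\del)$ and $z_\del-\ph(\del)=\eta(\del)-\eta(t)+O(\del)$. Using \eqref{dpp} and $h\ge0$, we get
\[
U(z_\del)+k(x-z_\del)\le U(\ph(\del))+\kappa_\eta(0-,\del)+O(\del)\le U(x)+O(\del).
\]
Any limit point $z$ of $z_\del$ as $\del\to0$ thus lies in $F_U(x)$ and has $h(z)\le L(p)$. So $U\in\calS$. Lemma \ref{lem:ver} now gives $V=U$ and the minimality of $V$. The plans $f_n$ of Step 1 prove the last assertion.\qed

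\subsection{The Bellman equation}\label{s:bell}

Formally, $\nabla V\in K$ everywhere, and $L(\nabla V)=h$ where the minimizer waits and the maximizer does not stop. Let ${\cal H}p=\max_{|e|=1}\{p\cdot e-k(e)\}$. This quantity is nonpositive exactly on $K$ and negative exactly on $K^o$. The Bellman equation is
\begin{equation}\label{bell}
\min\Big\{f,\ \max\{L(\nabla f)-h,\ {\cal H}\nabla f\}\Big\}=0,
\end{equation}
with $f(0)=0$ and a state constraint on $\partial\X$.

\begin{definition}\label{def:visc}
Let $f$ be continuous on $\X$.\\
i. It is a subsolution of \eqref{bell} if $p\in K$ and $L(p)\le h(x)$ whenever $x\in\X^o$, $f(x)>0$ and $p\in D^+f(x)$.\\
ii. It is a supersolution if $f\ge0$, and $L(p)\ge h(x)$ whenever $x\in\X$ and $p\in D^-_\X f(x)\cap K^o$.\\
iii. It is a viscosity solution if it is both and $f(0)=0$.
\end{definition}

In \cite{AC} the equation is $\max\{L(f')-h,f'-r\}=0$ with $f(0)=0$, and the supersolution property is imposed on $(0,D]$. A solution in that sense has only positive subgradients on $(0,D]$. Its minimum over any interval $[a,D]$ is therefore attained at $a$, so it is nondecreasing. Also, $L\ge0=h(0)$ on $K$. It is thus a solution in the sense of Definition \ref{def:visc}, and the uniqueness statement below contains that of \cite{AC}.

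\begin{lemma}\label{lem:equiv}
i. The restriction to $\X$ of any $f\in\calS$ is a supersolution.\\
ii. If $v$ is a supersolution, then $f(x)=\min_{z\in\X}\{v(z)+k(x-z)\}$ belongs to $\calS$, and $f\le v$ on $\X$.
\end{lemma}

\pf i. Let $x\in\X$ and $p\in D^-_\X f(x)\cap K^o$. There is $b>0$ such that $k(e)\ge p\cdot e+b|e|$ for all $e$. For $z\in F_f(x)$ and $s\in(0,1)$,
\[
f(x+s(z-x))\le f(z)+(1-s)k(x-z)=f(x)-sk(x-z).
\]
Letting $s\to0$ gives $k(x-z)\le p\cdot(x-z)$, so $z=x$. Hence $F_f(x)=\{x\}$, and any points $z_e\in F_f(x+e)$ tend to $x$ as $e\to0$. Consequently,
\[
f(x+e)=f(z_e)+k(x+e-z_e)\ge f(x)+p\cdot e+b|x+e-z_e|-o(|z_e-x|).
\]
Since $|z_e-x|\le|e|+|x+e-z_e|$, this shows that $p\in D^-f(x)$. The definition of $\calS$ yields $h(x)\le L(p)$.

ii. Clearly $f$ is nonnegative and $k$-Lipschitz, and $f\le v$ on $\X$. Let $k_n$ be the support function of $K_n=(1-\frac1n)K+\frac1np_0\subset K^o$, and define $f_n$ like $f$, with $k_n$ in place of $k$. Then $f_n\to f$ locally uniformly. Given $p\in D^-f(x)$, take $x_n$ and $p_n$ as in (F1), and let $z_n$ attain the minimum in $f_n(x_n)$. As $f_n$ is $k_n$-Lipschitz, $p_n\in K_n$. Moreover,
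\[
v(z_n+e)-v(z_n)\ge f_n(x_n+e)-f_n(x_n)\quad\text{whenever }z_n+e\in\X,
\]
so $p_n\in D^-_\X v(z_n)$. Thus $h(z_n)\le L(p_n)$. A limit point $z$ of $z_n$ satisfies $h(z)\le L(p)$ and $f(x)=v(z)+k(x-z)\ge f(z)+k(x-z)$. Hence $z\in F_f(x)$.\qed

\subsection{Viscosity solutions}\label{s:visc}

For $a>0$, let $V^a$ be the value of the game with holding cost $ah$.

\begin{theorem}\label{thm:visc}
i. On $\X$, the value $V$ is a viscosity solution of \eqref{bell}, and it is the least supersolution.\\
ii. If $h$ increases along rays, then $V$ is the only viscosity solution.\\
iii. In general, $V^+=\lim_{a\downarrow1}V^a$ is the greatest viscosity solution. For all but countably many $a>0$, the equation with holding cost $ah$ has a unique solution.
\end{theorem}

Section \ref{s:one} shows that uniqueness can fail if $h$ is merely nondecreasing along rays. The proof of the theorem uses the following comparison.

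\begin{lemma}\label{lem:comp}
Let $h_1,h_2$ be continuous on $\X$, with $h_1<h_2$ on $\X\setminus\{0\}$. Let $u$ be a subsolution for the cost $h_1$ with $u(0)=0$, and let $v$ be a supersolution for the cost $h_2$. Then $u\le v$.
\end{lemma}

\pf Suppose that $\max(u-v)>0$. The map $A_\del x=(1-\del)x+\del x_0$ sends the closed $\rho\del$-neighborhood $\X_\del$ of $\X$ into $\X^o$. Let $(x_\del,z_\del)$ maximize
\[
u(A_\del x)+\del p_0\cdot x-v(z)-\frac{|x-z|^2}{2\del^3}
\]
over $\X_\del\times\X$. Comparison with points $x=z$ shows that $|x_\del-z_\del|\le C\del^{3/2}$. It also shows that, along a sequence $\del\to0$, both points converge to a maximizer $z^*$ of $u-v$. Since $v\ge0$, we have $u(z^*)>0$, and so $z^*\ne0$.

For small $\del$ in this sequence, $x_\del$ is interior to $\X_\del$ and $u(A_\del x_\del)>0$. Put $q_\del=(x_\del-z_\del)/\del^3$. Maximality in $x$ gives
\[
q_\del=(1-\del)p_\del+\del p_0\quad\text{with }p_\del\in D^+u(A_\del x_\del).
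\]
Hence $p_\del\in K$, $L(p_\del)\le h_1(A_\del x_\del)$ and $q_\del\in K^o$. Maximality in $z$ gives $q_\del\in D^-_\X v(z_\del)$, so $L(q_\del)\ge h_2(z_\del)$. As $|p_\del-q_\del|\le C\del$, we obtain $h_2(z^*)\le h_1(z^*)$, a contradiction.\qed

\noindent{\bf Proof of Theorem \ref{thm:visc}:}
i. Proposition \ref{prop:UV} and Lemma \ref{lem:equiv} show that $V$ is the least supersolution. Let $x\in\X^o$, $V(x)>0$ and $p\in D^+V(x)$. Then $p\in K$, because $V$ is $k$-Lipschitz. Suppose that $L(p)>h(x)$. There are a closed ball $B\subset\X^o$ about $x$ and a $C^1$ function $\phi$ such that $\phi(x)=V(x)$, $\phi>V$ on $B\setminus\{x\}$, and both $\phi>0$ and $L(\nabla\phi)>h$ on $B$. Let $v=\min(V,\phi-\eps)$ on $B$ and $v=V$ elsewhere. For small $\eps>0$, the function $v$ is nonnegative and equals $V$ near $\partial B$. Where $v=V$, its subgradients are subgradients of $V$. Elsewhere they equal $\nabla\phi$. So $v$ is a supersolution with $v(x)<V(x)$, which is impossible.

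ii. Let $u$ be a solution and $\theta\in(0,1)$. The function $u_\theta(x)=u(\theta x)/\theta$ satisfies $D^+u_\theta(x)=D^+u(\theta x)$ on $\X^o$. It is therefore a subsolution for the cost $h(\theta\,\cdot)$. Lemma \ref{lem:comp} gives $u_\theta\le V$, and letting $\theta\uparrow1$ gives $u\le V$. The reverse inequality is in part i.

iii. The functions $V^a$ are $k$-Lipschitz and nondecreasing in $a$. They converge uniformly on $\X$ as $a\downarrow1$, and $V^+$ is a solution by (F1). By Lemma \ref{lem:comp}, every solution is at most $V^a$ for every $a>1$. It follows that uniqueness holds for the cost $ah$ at each continuity point of the monotone function $a\mapsto\int_\X V^a$.\qed

\subsubsection*{A formula for the value}

Let $\calW$ be the set of Lipschitz convex functions $W:K\to\R$ such that $W(0)=0$ and
\begin{equation}\label{W}
\nabla W(p)\in\X,\qquad h(\nabla W(p))\le L(p)\qquad\text{for a.e.\ }p\in K.
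\end{equation}
Write $W^*(x)=\max_{p\in K}\{p\cdot x-W(p)\}$.

\begin{theorem}\label{thm:dual}
If $h$ is quasiconvex, then $\calW$ has a greatest element $\oo W$, and $V=\oo W^*$ on $\R^d$. In particular, $V$ is convex.
\end{theorem}

\pf Define $\oo W(p)=\max_{x\in\X}\{p\cdot x-V(x)\}$ for $p\in K$. This function is Lipschitz and convex, and $\oo W(0)=0$. If it is differentiable at $p\in K^o$, then the maximizer is $x=\nabla\oo W(p)$, and $p\in D^-_\X V(x)$. Since $V$ is a supersolution, $\oo W\in\calW$.

Let $W\in\calW$ and $p\in K^o$. By \eqref{W}, (F2) and quasiconvexity,
\[
\emptyset\ne\partial W(p)\subset\{x\in\X:h(x)\le L(p)\}.
\]
The maximum of $p\cdot x-W^*(x)$ over $\R^d$ is $W(p)$, and it is attained exactly on $\partial W(p)$. By the above inclusion, the same is true of the maximum over $\X$. If $p\in D^-_\X W^*(x)$, then by convexity $x$ is a maximizer over $\X$, and so $h(x)\le L(p)$. Also, $W^*\ge-W(0)=0$. Thus $W^*$ is a supersolution, and $V\le W^*$ on $\X$. This gives $W\le\oo W$ on $K^o$, and hence on $K$.

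By definition $\oo W^*\le V$ on $\X$, so the two functions agree there. For general $x$, \eqref{ext} and the minimax theorem yield
\[
V(x)=\min_{z\in\X}\max_{p\in K}\{V(z)+p\cdot(x-z)\}=\oo W^*(x).
\]
\qed

\subsection{Optimal strategy}\label{s:opt}

Fix $f\in\calS$. Define
\[
P(x)=\{p\in\partial f(x):L(p)\ge h(x)\},\qquad\Nn=\{x\in\X:P(x)=\partial f(x)\}.
\]
For $f=V$ we call $\Nn$ the \emph{waiting region} and $\partial\Nn$ the \emph{free boundary}. The map $P$ has a closed graph, so it is nonempty on $\oo\Nn$. For $x\in\oo\Nn$ put $\sigma(x,w)=\max_{p\in P(x)}p\cdot w$. This function is upper semicontinuous, and by the definition of $L$,
\begin{equation}\label{sig}
\sigma(x,w)+h(x)\le\ell(w).
\end{equation}

\begin{definition}
Given $x$ and $\om$, an admissible $\eta$ is a barrier response for $f$ if the following hold.
\begin{itemize}\itemsep0em
\item[\rm(B1)] $\ph(t)\in\oo\Nn$ for all $t\ge0$.
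\item[\rm(B2)] If $\ph(s)+\om(u)-\om(s)\in\Nn^o$ for all $u\in[s,t]$, then $\eta$ is constant on $[s,t]$.
\item[\rm(B3)] $f(\ph(t))-f(\ph(s))+\kappa_\eta(s,t)\le\int_s^t\sigma(\ph,\om')\,du$ for all $s<t$.
\end{itemize}
The value $s=0-$ is allowed. A barrier strategy is a strategy whose responses are all barrier responses. When $f$ is not mentioned, $f=V$.
\end{definition}

The first two conditions confine the state to $\oo\Nn$ and forbid action in $\Nn^o$. The third is a weak form of a condition on the direction of reflection, as Theorem \ref{thm:SP} will show.

\begin{theorem}\label{thm:opt}
For every $f\in\calS$ and $x\in\R^d$ there is a barrier strategy for $f$. Every barrier response for $f$ satisfies
\begin{equation}\label{diss}
J(x,T,\om,\eta)+f(\ph(T))\le f(x),\qquad T\ge0.
\end{equation}
In particular, barrier strategies for $V$ exist, and all of them are optimal.
\end{theorem}

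\noindent{\bf Proof of Theorem \ref{thm:opt} and Lemma \ref{lem:ver}:}
Inequality \eqref{diss} follows from (B3) and \eqref{sig}. It suffices to construct a barrier strategy for $f$. Indeed, since $f\ge0$, this proves Lemma \ref{lem:ver}. That completes the proof of Proposition \ref{prop:UV}, which allows the choice $f=V$.

\step{Step 1: The jump rule.} Let $\pi(x)$ be the lexicographically least minimizer of $h$ over $F_f(x)$, and put
\[
\hat h(x)=h(\pi(x)),\qquad m(x)=\min_{p\in\partial f(x)}L(p).
\]
Both functions are lower semicontinuous, since $F_f$ and $\partial f$ have closed graphs and bounded ranges. At points of differentiability, $L(\nabla f)\ge\hat h$ because $f\in\calS$. Take limits and then convex combinations. As $L$ is concave, we obtain
\begin{equation}\label{mh}
m\ge\hat h\quad\text{on }\R^d.
\end{equation}
If $z\in F_f(x)$ and $z'\in F_f(z)$, then
\[
f(x)=f(z')+k(z-z')+k(x-z)\ge f(z')+k(x-z')\ge f(x).
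\]
Hence $F_f(z)\subset F_f(x)$. For $z=\pi(x)$ this gives $\hat h(z)\ge h(z)$. By \eqref{mh}, $\pi(x)\in\Nn$ for every $x$.

\step{Step 2: A stationary feedback.} Extend $h$ to a uniformly continuous function on $\R^d$ by composing it with the projection onto $\X$. For $\eps\in(0,1]$, the set
\[
O_\eps=\{z\in\R^d:h(z)<m(z)+\eps,\ {\rm dist}(z,\Nn)<\eps\}
\]
is open and contains $\Nn$. Define a right-continuous path $\ph_\eps$ as follows. It starts at $x$ if $x\in\Nn$, and at $\pi(x)$ otherwise. It has the increments of $\om$ until it reaches a point $z\notin O_\eps$. At that moment it jumps to $\pi(z)$, and the procedure is repeated. Put $\eta_\eps=x+\om-\ph_\eps$. This path depends causally on $\om$, although it need not be admissible.

The jump times $\tau_j$ increase strictly, and we claim that they do not accumulate. Otherwise, $\ph_\eps(\tau_{j+1}-)-\ph_\eps(\tau_j)\to0$ by continuity of $\om$. For large $j$, the point $z=\ph_\eps(\tau_{j+1}-)$ then satisfies ${\rm dist}(z,\Nn)<\eps$ and $h(z)\le h(\ph_\eps(\tau_j))+\eps/2$. Since $z\notin O_\eps$, \eqref{mh} gives
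\[
h(\ph_\eps(\tau_{j+1}))=\hat h(z)\le m(z)\le h(z)-\eps\le h(\ph_\eps(\tau_j))-\eps/2.
\]
This contradicts $h\ge0$. So $\ph_\eps$ is defined for all times and takes values in $O_\eps$.

All its jumps are neutral. Applying (F2) between the jumps, we find that for $s<t$, including $s=0-$,
\begin{equation}\label{epsineq}
f(\ph_\eps(t))-f(\ph_\eps(s))+\kappa_{\eta_\eps}(s,t)\le\int_s^t\max_{p\in\partial f(\ph_\eps(u))}p\cdot\om'(u)\,du.
\end{equation}
The integrand is bounded in absolute value by $C|\om'|$. Since $k(z)\ge p_0\cdot z+\rho|z|$, the variation of $\eta_\eps$ on $[0,T]$ is at most
\[
\rho^{-1}\big[\kappa_{\eta_\eps}(0-,T)-p_0\cdot\eta_\eps(T)\big]\le C\Big(1+|x|+\int_0^T|\om'|\,du\Big),
\]
uniformly in $\eps$.

\step{Step 3: The limit.} Fix a free ultrafilter on $\mathbb N$, the same for all $\om$ and $t$. Let $\eta(t)=\alpha[\om](t)$ be the limit of the bounded sequence $\eta_{1/n}(t)$ along it. Causality and the bound on the variation pass to the limit. So does the bound on the distance to $\Nn$, which gives (B1) and admissibility.

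If the compact arc in (B2) lies in $\Nn^o$, then so do its small translates. Hence $\eta_{1/n}$ is constant on $[s,t]$ whenever $\ph_{1/n}(s)$ is close enough to $\ph(s)$. This proves (B2).

For (B3), fix $\om$ and a partition of $[s,t]$. Some subsequence of $\eta_{1/n}$ converges to $\eta$ at the partition points and at all rational times. By Helly's theorem, a further subsequence converges everywhere on $[s,t]$ to a function of bounded variation. This function agrees with $\eta$ on a dense set, and hence outside a countable set. Thus $\ph_{1/n}(u)\to\ph(u)$ for a.e.\ $u$ along the subsequence. For such $u$, every limit point of a sequence $p_n\in\partial f(\ph_{1/n}(u))$ belongs to $P(\ph(u))$, because $L(p_n)>h(\ph_{1/n}(u))-1/n$. By Fatou's lemma, the upper limit of the right side of \eqref{epsineq} is at most $\int_s^t\sigma(\ph,\om')\,du$. On the left side, bound $\kappa_{\eta_{1/n}}$ from below by the sum over the partition and pass to the limit. The supremum over partitions gives (B3).\qed

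We next express (B3) in the form of a Skorohod problem. By the jumps of $\ph$ we mean the passages from $\ph(t-)$ to $\ph(t)$ and from $\ph(t)$ to $\ph(t+)$. Let $\eta^c$ be the continuous part of $\eta$, and let $|\eta^c|$ be its variation measure. Put
\[
\calD(x)=\bigcup_{p\in P(x)}N_K(p),\qquad x\in\oo\Nn.
\]

\begin{theorem}\label{thm:SP}
Let $h$ be quasiconvex and $f=V$. Then $\partial\Nn$ is nowhere dense. Under {\rm(B1)}, condition {\rm(B3)} holds if and only if all jumps of $\ph$ are neutral and
\begin{equation}\label{SP}
\frac{d\eta^c}{d|\eta^c|}(t)\in\calD(\ph(t))\qquad\text{for }|\eta^c|\text{-a.e.\ }t.
\end{equation}
\end{theorem}

\pf Since $P$ is nonempty on $\oo\Nn$, we have $L(\nabla V)\ge h$ at every point of differentiability in $\oo\Nn$. By concavity of $L$, the interior of $\oo\Nn$ is contained in $\Nn$. Thus $\partial\Nn$ is the boundary of the closed set $\oo\Nn$, and is nowhere dense.

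Condition (B3) says that
\[
\Phi(t)=V(\ph(t))+\kappa_\eta(0-,t)-\int_0^t\sigma(\ph,\om')\,du,\qquad\Phi(0-)=V(x),
\]
is nonincreasing. A jump from $z$ to $z'$ changes $\Phi$ by $V(z')+k(z-z')-V(z)\ge0$, which vanishes exactly when the jump is neutral. The continuous part of $\Phi$ is absolutely continuous with respect to $\mu=dt+|\eta^c|$, since $V$ and $k$ are Lipschitz.

Denote derivatives with respect to the clock $t\mapsto\mu[0,t]$ by a dot. They exist $\mu$-a.e.\ for all the functions involved. By Theorem \ref{thm:dual}, $V$ is convex. For $p\in\partial V(\ph(t))$, the function $s\mapsto V(\ph(s))-p\cdot\ph(s)$ therefore has a minimum at $t$. Hence, $\mu$-a.e.\ and simultaneously for all $p\in P(\ph(t))$,
\[
\dot\Phi=\big[p\cdot\dot\om-\sigma(\ph,\dot\om)\big]+\big[k(\dot\eta)-p\cdot\dot\eta\big].
\]
The first bracket is nonpositive and vanishes for some such $p$. The second is nonnegative and vanishes exactly when $\dot\eta\in N_K(p)$. So $\dot\Phi\le0$ if and only if $\dot\eta\in\calD(\ph)$. As $\calD(\ph)$ is a cone containing $0$, this is \eqref{SP}.\qed

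\subsection{Explicit solutions}\label{s:expl}

\subsubsection{One station with a general holding cost}\label{s:one}

Consider the data \eqref{1d}, with no monotonicity assumption on $h$. Let $M=\max_{[0,r]}L$. For $a\in[0,M]$, the smaller root of $L(p)=a$ is
\[
p_-(a)=2c\Big(-y-\sqrt{y^2-a/c}\Big)\in[0,r].
\]
Define the closed set
\[
E=\{x\in[0,D]:\text{there is }z\in[x,D]\text{ with }h(z)\le L(r)\text{ and }h\le M\text{ on }[x,z]\}.
\]
Let $\gamma=p_-(h)$ on $E$ and $\gamma=r$ elsewhere.

\begin{theorem}\label{thm:1d}
For $x\in[0,D]$ one has $V(x)=g(x):=\int_0^x\gamma(u)\,du$.
\end{theorem}

\pf We first check that $g$ is a supersolution, which gives $V\le g$. At $x=0$ the required inequality holds because $L\ge0$ on $K$. Let $x>0$ and $p\in D^-_\X g(x)\cap(0,r)$. The left difference quotients of $g$ show that $x\in E$ and $p\ge p_-(h(x))$. If $h(x)\le L(r)$, concavity of $L$ gives $L(p)\ge h(x)$. Otherwise, $[x,z]\subset E$ for some $z>x$. The right derivative of $g$ then forces $p=p_-(h(x))$, so $L(p)=h(x)$.

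It remains to show that $V'\ge\gamma$ a.e. Let $x\in(0,D)$ be a point where $V'(x)$ exists and is less than $r$. For $q\in(V'(x),r)$ and $b\in(x,D]$, let $z$ minimize $V(u)-qu$ over $u\in[x,b]$. Then $z>x$, and since $V$ is a supersolution,
\begin{equation}\label{zq}
h(z)\le L(q)\qquad\text{if }z<b\text{ or }b=D.
\end{equation}
If $V'(x)=0$, then taking $b=D$ and $q\downarrow0$ contradicts $\min_{[x,D]}h>0$. Thus $V'(x)\in(0,r)$. It follows that $h(x)\le L(V'(x))\le M$ and $V'(x)\ge p_-(h(x))$. In particular, $V'=r$ a.e.\ on $\{h>M\}$.

Suppose that $x\notin E$. Then there is $b\in(x,D]$ such that $h>L(r)$ on $[x,b]$, and either $b=D$ or $h(b)>M$. In the latter case $V(u)-qu$ increases strictly near $b$, so $z<b$. In both cases \eqref{zq} applies, and letting $q\uparrow r$ contradicts $\min_{[x,b]}h>L(r)$. Hence $x\in E$ and $V'(x)\ge\gamma(x)$.\qed

If $h$ is strictly increasing, then $E=\Nn=[0,\beta_0]$ with $\beta_0=h^{-1}(L(r)\wedge h(D))$, and $g$ is the function found in \cite{AC}. For $\beta_0>0$, the cone $\calD$ equals $(-\infty,0]$ at $0$, $\{0\}$ on $(0,\beta_0)$, and $[0,\infty)$ at $\beta_0$. No neutral jump joins distinct points of $\Nn$, since $0<V'<r$ on $(0,\beta_0)$. By Theorem \ref{thm:SP}, or by (B1) if $\beta_0=0$, the barrier strategy is the Skorohod map on $[0,\beta_0]$.

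Two phenomena appear beyond this case. The first is nonuniqueness. Let $-2cy<r<-4cy$, and let $h$ be nondecreasing with $\{h=L(r)\}=[\beta,\beta']$, where $\beta<\beta'$. Then $V'=p_-(L(r))<r$ on $(\beta,\beta')$. Let $u$ equal $V$ on $[0,\beta]$ and have slope $r$ thereafter. It solves the equation classically in $(0,D)\setminus\{\beta\}$, and is a supersolution at both endpoints. At $\beta$ it has no supergradient, and $L\ge h(\beta)$ on $D^-u(\beta)=[p_-(L(r)),r]$. So $u$ is a second viscosity solution.

The second is jumps at positive times. Suppose that $h(z)>L(r)>h(x)$ for some $z<x$, and that $h(z)>M$. Then $x\in\Nn^o$, while a neighborhood of $z$ is disjoint from $\oo\Nn$. For $\om(t)=yt$, \eqref{diss} gives $\int_0^\infty h(\ph)\,dt<\infty$, so $\ph$ comes arbitrarily close to $0$. By (B1) and (B2), every barrier response from $x$ jumps over $z$ at a positive time.

\subsubsection{Several stations with linear cost: a saddle point}

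Let $\X\subset\R^d_+$, let $\ell$ be given by \eqref{quad}, and let $h$ be linear with positive coefficients. After rescaling the coordinates, $h(x)=\one\cdot x$. Assume that $K\subset\R^d_+$, and that $q\in K$ whenever $0\le q\le p$ componentwise and $p\in K$. This holds when the actions are free idling of each station and any number of rejections, each of which removes a nonnegative vector of work. For $p\in K$ define
\[
W(p)=\int_0^\infty L\big((p-t\one)^+\big)\,dt.
\]
This function is piecewise cubic. Its gradient $G=\nabla W$ and its Hessian $A$ are
\begin{gather*}
G_i(p)=-y_ip_i-\frac12\sum_j\Sigma_{ij}\Big[p_j^2-\big((p_j-p_i)^+\big)^2\Big],\\
A_{ij}(p)=-\Sigma_{ij}\,(p_i\wedge p_j)\quad(i\ne j),\qquad
A_{ii}(p)=-y_i-\Sigma_{ii}p_i-\sum_{j\ne i}\Sigma_{ij}(p_j-p_i)^+.
\end{gather*}
Symmetrizing in $i$ and $j$ shows that $\one\cdot G=L$. We assume that
\begin{equation}\label{PD}
A(p)\text{ is positive definite for all }p\in K,\qquad G(K)\subset\X.
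\end{equation}
By diagonal dominance, the first condition holds if $-y_i>\sum_j|\Sigma_{ij}|p_j$ for all $i$ and all $p\in K$. For $d=1$ it reads $-y>r/(2c)$, the interior of the range of smooth fit in \cite{AC}. The function $G_i$ vanishes at $p_i=0$ and, under the first condition, increases in $p_i$. Hence $G\ge0$ and $L\ge0$ on $K$. The second condition therefore holds once the buffers are so large that $\X\supset\{x\in\R^d_+:\one\cdot x\le\max_KL\}$.

\begin{theorem}\label{thm:lin}
Assume \eqref{PD}.\\
i. The value is $V=W^*$, it is continuously differentiable, and $\Nn=G(K)$.\\
ii. For each $x$ and $\om$ the barrier response is unique. It is given by $\ph=G(p)$, where $p$ is the unique locally absolutely continuous $K$-valued solution of
\begin{equation}\label{incl}
\om'-A(p)p'\in N_K(p)\quad\text{a.e.},\qquad p(0)=\nabla V(x).
\end{equation}
iii. Let $q(t)=(\nabla V(x)-t\one)^+$, $T^*=\max_iq_i(0)$ and $\om^*(t)=\int_0^t(y+\Sigma q(s))\,ds$. Then $J(x,T^*,\om^*,\eta)\ge V(x)$ for every admissible $\eta$. Thus $(\om^*,T^*)$ and the barrier strategy form a saddle point for every $x$.
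\end{theorem}

\pf We first identify the value and prove iii, then find $\Nn$, and finally prove ii.

\step{Step 1.} Since $W\in\calW$, Theorem \ref{thm:dual} gives $V\le W^*$. As $W$ is strongly convex on $K$, the function $W^*$ has a Lipschitz gradient, and $p=\nabla W^*(x)$ is characterized by $x-G(p)\in N_K(p)$. Define $q$, $T^*$ and $\om^*$ as in iii, with $q(0)=\nabla W^*(x)$, and let $w=y+\Sigma q$. Then $q(t)\in K$, $q(T^*)=0$ and $\ell(w)-q\cdot w=L(q)$. For admissible $\eta$, comparison of Riemann--Stieltjes sums and integration by parts give
\[
\kappa_\eta(0-,T^*)\ge q(0)\cdot\eta(0)+\int_0^{T^*}q\cdot d\eta
=q(0)\cdot x+\int_0^{T^*}(q\cdot w+q'\cdot\ph)\,dt.
\]
Since $\ph\ge0$ and $q_i'\ge-1$, we have $q'\cdot\ph\ge-h(\ph)$. Therefore
\[
J(x,T^*,\om^*,\eta)\ge q(0)\cdot x-\int_0^{T^*}L(q)\,dt=W^*(x).
\]
This proves $V=W^*$ and iii.

\step{Step 2.} Let $x\in\X$, $p=\nabla V(x)$ and $n=x-G(p)\in N_K(p)$. If $p_i>0$, then $p_i$ can be decreased within $K$, so $n_i\ge0$. If $p_i=0$, then $n_i=x_i\ge0$. Now $h(x)-L(p)=\one\cdot n$. Hence $x\in\Nn$ if and only if $n=0$. As $\nabla V(G(p))=p$ on $K$, we get $\Nn=G(K)$ and $\calD(G(p))=N_K(p)$.

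\step{Step 3.} A neutral jump from $z$ to $z'$ preserves $\nabla V$, because
\[
V(z'+e)\ge V(z+e)-k(z-z')\ge V(z')+\nabla V(z)\cdot e\quad\text{for all }e.
\]
The gradient $\nabla V$ is injective on the closed set $\Nn$. By Theorem \ref{thm:SP}, the state under a barrier response therefore starts at $G(\nabla V(x))$ and is continuous on $[0,\infty)$. Put $p=\nabla V(\ph)$. In the notation of the proof of that theorem, $p$ is absolutely continuous with respect to $\mu$, and
\[
A(p)\dot p+\dot\eta=\dot\om,\qquad\dot\eta\in N_K(p)\qquad\mu\text{-a.e.}
\]
The function $s\mapsto\dot\eta(t)\cdot p(s)$ has a maximum at $t$, so $\dot\eta\cdot\dot p=0$. Taking the scalar product with $\dot p$ yields $|\dot p|\le C|\dot\om|$. Thus $p$ is locally absolutely continuous in $t$ and solves \eqref{incl}.

The same argument shows that every solution of \eqref{incl} satisfies $|p'|\le C|\om'|$. For uniqueness we use a state-dependent norm, as is customary for rate-independent evolutions \cite{MT}. Let $p$ and $\tilde p$ be solutions, and put $e=p-\tilde p$. Monotonicity of the normal cone gives $e\cdot(A(p)p'-A(\tilde p)\tilde p')\le0$. Since $A$ is Lipschitz,
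\[
\frac d{dt}\big[e\cdot A(p)e\big]\le2e\cdot(A(\tilde p)-A(p))\tilde p'+C|p'|\,|e|^2\le C|\om'|\ e\cdot A(p)e.
\]
Gronwall's inequality gives $e=0$. Existence follows from Theorem \ref{thm:opt}.\qed

Equation \eqref{incl} defines a Skorohod map on $G(K)$, which is stationary by uniqueness. It is also measurable: all ultrafilters in the proof of Theorem \ref{thm:opt} give the same limit, so $\ph_{1/n}(t)\to\ph(t)$ for every $\om$ and $t$, and each $\ph_{1/n}(t)$ is a Borel function of $\om$ (see the appendix).

For example, take two stations and one class of jobs that may be rejected, at cost $r$, each such job bringing one unit of work to both stations. Then $K=\{p\in\R^2_+:p_1+p_2\le r\}$. If $-y_i>r\max_j|\Sigma_{ij}|$ for $i=1,2$ and the buffers are large, the rejection threshold $\beta_0$ is replaced by the piecewise quadratic curve $\{G(s,r-s):0\le s\le r\}$.

\appendix
\section{Appendix}
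\subsection*{Measurable strategies}

In \cite{AC}, strategies are measurable and their responses are right-continuous. Here measurability means that $\om\mapsto\alpha[\om](t)$ is Borel for each $t$, with $\calP$ carrying the topology of locally uniform convergence.

\begin{proposition}\label{prop:borel}
The value is unchanged if strategies are required to be measurable and to have right-continuous responses.
\end{proposition}

\pf Take $f=V$ in Step 2 of the proof of Theorem \ref{thm:opt}. The lexicographic selection $\pi$ is Borel, and so are exit times of continuous paths from open sets. Hence $\ph_\eps(t)$ is a Borel function of $(x,\om)$. For $\del=\eps/\rho<1$, put
\[
\tilde\ph=(1-\del)\ph_\eps+\del x_0,\qquad
\tilde\eta=x+\om-\tilde\ph=(1-\del)\eta_\eps+\del(x-x_0+\om).
\]
Since $\ph_\eps$ stays within distance $\eps$ of $\X$, the path $\tilde\ph$ stays in $\X$. Moreover, $|\tilde\ph-\ph_\eps|\le C\eps$ and
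\[
\kappa_{\tilde\eta}(0-,T)\le\kappa_{\eta_\eps}(0-,T)+\del k(x-x_0)+\del\int_0^Tk(\om')\,dt.
\]
The function $L$ is locally Lipschitz. So for $p\in\partial V(\ph_\eps(t))$, $q\in K$ and $w\in\R^d$,
\[
(p+\del q)\cdot w-\ell(w)\le-L(p+\del q)\le-L(p)+C\eps\le-h(\ph_\eps(t))+C\eps.
\]
Combine these bounds with \eqref{epsineq} and the uniform continuity of $h$ and $V$. We obtain
\[
J(x,T,\om,\tilde\eta)+V(\tilde\ph(T))\le V(x)+\vartheta(\eps),\qquad0\le T\le1,
\]
where $\vartheta(\eps)\to0$ as $\eps\to0$, uniformly in $\om$ and in $x$ in bounded sets.

Given $b>0$, choose $\eps_n$ with $\sum_{n\ge0}\vartheta(\eps_n)<b$. On $[n,n+1)$ use the above rule with parameter $\eps_n$, started from the left limit of the state at time $n$. The resulting strategy is measurable and has right-continuous responses. Summing the estimates and using $V\ge0$ gives $J\le V(x)+b$ for all $\om$ and $T$.\qed

\footnotesize
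\begin{thebibliography}{99}

\bibitem{ALL} O.~Alvarez, J.-M.~Lasry and P.-L.~Lions. Convex viscosity solutions and state constraints. \emph{J. Math. Pures Appl.}, 76:265--288, 1997.

\bibitem{AB} R.~Atar and A.~Biswas. Control of the multiclass $G/G/1$ queue in the moderate deviation regime. \emph{Ann. Appl. Probab.}, 24:2033--2069, 2014.

\bibitem{AC} R.~Atar and A.~Cohen. A differential game for a multiclass queueing model in the moderate-deviation heavy-traffic regime. \emph{Math. Oper. Res.}, 41:1354--1380, 2016. arXiv:1412.6773.

\bibitem{AC2} R.~Atar and A.~Cohen. Asymptotically optimal control for a multiclass queueing model in the moderate deviation heavy traffic regime. \emph{Ann. Appl. Probab.}, 27:2862--2906, 2017.

\bibitem{ADS} R.~Atar, P.~Dupuis and A.~Shwartz. Explicit solution for a network control problem in the large deviation regime. \emph{Queueing Syst.}, 46:159--176, 2004.

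\bibitem{AS} R.~Atar and S.~Saha. Optimality of the generalized $c\mu$ rule in the moderate deviation regime. \emph{Queueing Syst.}, 87:113--130, 2017.

\bibitem{BC} M.~Bardi and I.~Capuzzo-Dolcetta. \emph{Optimal Control and Viscosity Solutions of Hamilton--Jacobi--Bellman Equations}. Birkh\"auser, 1997.

\bibitem{Cl} F.~H.~Clarke. \emph{Optimization and Nonsmooth Analysis}. Wiley, 1983.

\bibitem{Day} M.~V.~Day. Boundary-influenced robust controls: two network examples. \emph{ESAIM Control Optim. Calc. Var.}, 12:662--698, 2006.

\bibitem{DF} J.~Dianetti and G.~Ferrari. Multidimensional singular control and related Skorokhod problem: sufficient conditions for the characterization of optimal controls. \emph{Stochastic Process. Appl.}, 162:547--592, 2023.

\bibitem{Dup} P.~Dupuis. Explicit solution to a robust queueing control problem. \emph{SIAM J. Control Optim.}, 42:1854--1875, 2003.

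\bibitem{HT} J.~M.~Harrison and M.~I.~Taksar. Instantaneous control of Brownian motion. \emph{Math. Oper. Res.}, 8:439--453, 1983.

\bibitem{HV} J.~M.~Harrison and J.~A.~Van Mieghem. Dynamic control of Brownian networks: state space collapse and equivalent workload formulations. \emph{Ann. Appl. Probab.}, 7:747--771, 1997.

\bibitem{Ish} H.~Ishii. Perron's method for Hamilton--Jacobi equations. \emph{Duke Math. J.}, 55:369--384, 1987.

\bibitem{KS} N.~N.~Krasovskii and A.~I.~Subbotin. \emph{Game-Theoretical Control Problems}. Springer, 1988.

\bibitem{Kruk} \L.~Kruk. Optimal policies for $n$-dimensional singular stochastic control problems. Part I: The Skorokhod problem. \emph{SIAM J. Control Optim.}, 38:1603--1622, 2000.

\bibitem{MT} A.~Mielke and F.~Theil. On rate-independent hysteresis models. \emph{NoDEA Nonlinear Differential Equations Appl.}, 11:151--189, 2004.

\bibitem{Son} H.~M.~Soner. Optimal control with state-space constraint I. \emph{SIAM J. Control Optim.}, 24:552--561, 1986.

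\bibitem{SS} H.~M.~Soner and S.~E.~Shreve. Regularity of the value function for a two-dimensional singular stochastic control problem. \emph{SIAM J. Control Optim.}, 27:876--907, 1989.

\bibitem{Sor} P.~Soravia. $H_\infty$ control of nonlinear systems: differential games and viscosity solutions. \emph{SIAM J. Control Optim.}, 34:1071--1097, 1996.

\end{thebibliography}
\end{document}
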